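\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\sm}{\left(\begin{smallmatrix}}
\newcommand{\esm}{\end{smallmatrix}\right)}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\DD}{\mathfrak{D}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Sh}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\ma}{\mathsf{a}}
\newcommand{\mn}{\mathsf{n}}
\newcommand{\sums}{\sideset{}{^*}\sum}
\DeclareMathOperator{\sgn}{sgn}
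\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Eis}{Eis}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title[Periods and Kronecker series over number fields]{Period polynomials and Kronecker series over arbitrary number fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11F41, 11F50, 11F67, 11F75}
\keywords{Period polynomial, Kronecker series, Hilbert modular form, Bianchi modular form, Eisenstein cohomology}

\begin{abstract}
Zagier wrote the generating function of elliptic Hecke eigenforms, weighted by their period polynomials, as a product of two Kronecker series. Choie stated an analogue for totally real fields of strict class number one. We prove such an identity over every number field, for all class numbers, weights and levels. At a complex place the product is Green's form, and the identity holds in cohomology.
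\end{abstract}
\maketitle

\section{\bf Introduction}

The periods of a cusp form can be viewed in two ways. They describe its class in the cohomology of the modular group, and they are the critical values of its $L$-function. For a cusp form $f$ of weight $k$ on $SL_2(\mathbb Z)$ they are collected in the polynomial
$$r_f(X)=\int_0^{i\infty}f(\tau)(\tau-X)^{k-2}d\tau .$$
Rankin's method shows that, for a Hecke eigenform, an even period times an odd period is an algebraic multiple of the Petersson norm $\|f\|^2$ (see \cite{KZ}). This leads one to consider
$$r_f(X,Y)=\frac{r_f^{ev}(X)r_f^{od}(Y)+r_f^{od}(X)r_f^{ev}(Y)}{(2i)^{k-3}\|f\|^2}.$$
Zagier \cite{Z} extended this definition to Eisenstein series, summed over all normalized eigenforms, and obtained
\begin{equation}\label{zagier}
\frac{(XY-1)(X+Y)}{X^2Y^2T^2}+\sum_{k\ge2}\sum_f r_f(X,Y)f(\tau)\frac{T^{k-2}}{(k-2)!}=F_\tau(T,-XYT)\,F_\tau(XT,YT).
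\end{equation}
Here $F_\tau(x,y)=\theta'(0)\theta(x+y)/\theta(x)\theta(y)$ is the Kronecker series \cite{Weil}.

The identity was carried to $\Gamma_0(N)$ with $N$ squarefree in \cite{CPZ}, and to twisted periods in \cite{BC}. Choie \cite{C} gave a version for Hilbert modular forms of level one and parallel weight over a totally real field of strict class number one. Related Rankin--Cohen kernels over totally real fields are studied in \cite{CZ,ZZ,Li}. All of these works use holomorphic forms, which are not available once the field has a complex place. Period polynomials of Bianchi forms have been investigated in \cite{Combes,AHHPW}, and Eisenstein--Kronecker classes for Bianchi groups in \cite{Du}. We know of no analogue of \eqref{zagier} for a field that is not totally real.

In this paper we prove the identity over \emph{every} number field, with no condition on the class number, the weight or the level (Theorems \ref{main} and \ref{level}). Two changes are made at a complex place. The kernel $(c\tau+d)^{-1}$ of the Kronecker series becomes the Poisson kernel $h/(|cz+d|^2+|c|^2h^2)$ of hyperbolic $3$-space. The product $AB\,d\tau$ becomes Green's form $2\pi*(A\,dB-B\,dA)$. The product of two Kronecker series is then a closed form, and we determine its cohomology class completely, including the Eisenstein part. We also show that the passage to cohomology is necessary when there is a complex place. In the setting of \cite{C} the theorem is an identity of holomorphic functions. It gives the main result of that paper in a corrected form, together with the non-parallel weights (Corollary \ref{hilbert} and Remark \ref{compare}).

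Green's form is familiar from the period theory of Maass forms \cite{LZ}. Our proof rests on the observation that Green's form of two Poisson kernels is a Thom form for the geodesic joining their poles. The construction of forms dual to geodesics by summation over a group goes back to Kudla and Millson \cite{KM}. See \cite{Br} for its relation to products of Eisenstein series over $\mathbb Q$.

Section 2 contains the notation and the results. Section 3 treats Hecke eigenforms, the Kronecker series and the Eisenstein part. The theorems are proved in Section 4, and Section 5 has some closing comments.

\section{\bf Notations and statement of Main Theorem}

\subsection{Notation}
\begin{itemize}
\item $\F$: a number field of degree $n$ with $r_1$ real and $r_2$ complex places $v$, and $r=r_1+r_2$. Its ring of integers is $\OO$, its different is $\DD$, and $D$ is the norm of $\DD$.
\item $\F_\infty=\prod_v\F_v$, and $\F_\infty^+$ is the identity component of $\F_\infty^*$. We write $\nu\succ0$ if $\nu\in\F_\infty^+$.
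\item Multi-indices, elements of $\F_\infty$ and the formal variables $x,y,X,Y,T$ have one component for each embedding $\sigma:\F\to\mathbb C$. Scalars such as $2\pi i$ are read as constant vectors, as are $\one$ and $\two$. We put $x^a=\prod x_\sigma^{a_\sigma}$, $a!=\prod a_\sigma!$, $\N(x)=x^{\one}$, $\tr x=\sum x_\sigma$ and $\ee(x)=e^{2\pi i\tr x}$. The sign of $\N(\nu)$ is $\sgn(\nu)$.
\item $c\in\mathbb Z^n$ is \emph{admissible} if $u^c=1$ on a subgroup of finite index in $\OO^*$. Then $|t^c|=\N(t)^{\tr c/n}$ on $\F_\infty^+$. For totally real $\F$, admissible means parallel.
\item $U$: a torsion-free group of totally positive units, of finite index in $\OO^*$, as small as the context requires. The symbol $\sum^*$ denotes $[\OO^*:U]^{-1}$ times the sum over the non-zero elements of $\F$ or $\F^2$ modulo $U$. A series $\sum^*_\nu c(\nu)$ over $\F$ means the value at $s=0$ of the continuation of $\sum^*_\nu c(\nu)|\N\nu|^{-s}$.
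\item $\HH=\prod_v\HH_v$, where $\HH_v=\{\tau=(z,h):z\in\F_v,\ h>0\}$ has the hyperbolic metric and the standard orientation. At a real place we write $\tau=z+ih$. For a row vector $\lambda\in\F_v^2$ put
$$\|\lambda\|_\tau^2=(|\lambda_1z+\lambda_2|^2+|\lambda_1|^2h^2)/h .$$
The group $GL_2(\F_v)$ acts by $\|\lambda\|^2_{g\tau}=\|\lambda g\|^2_\tau/|\det g|$.
\item $g^\iota=\det(g)g^{-1}$, $\ma(t)=\diag(t,t^{-1})$, $\mn(b)=\sm1&b\\0&1\esm$, and $\langle\lambda,w\rangle=\lambda_1w_2-\lambda_2w_1$.
\item $V_m$, for $m\in\mathbb Z_{\ge0}^n$: the complex polynomial functions of $w=(w_1,w_2)\in\F_\infty^2$ that are homogeneous of degree $m_\sigma$ in $w_\sigma$ for each $\sigma$. It corresponds to the weight $m+\two$. The $SL_2$-invariant bilinear form on $V_m$ is normalized by $[\langle\lambda,\cdot\rangle^m,P]=P(\lambda)$.
\item For a $V_m$-valued differential form $\alpha$ on $\HH$, put $(\alpha|g)(w)=g^*\alpha(wg^\iota)$. Forms are multiplied and integrated place by place. The Hodge star of $\HH_v$, acting trivially on $V_m$, is $*_v$, and $*$ is the product of the $*_v$ over the \emph{complex} places.
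\item For a congruence subgroup $\Gamma\subset SL_2(\F)$ and $\Gamma$-invariant forms of degrees $n$ and $r$, put $(\alpha,\xi)=\int_{\Gamma\backslash\HH}[\alpha\wedge\xi]$, with a factor $\frac12$ if $-1\in\Gamma$. We write $\alpha\equiv\alpha'$ if $\alpha-\alpha'$ is the differential of a $\Gamma$-invariant form.
\item $S_m(\Gamma)$: the harmonic cuspidal $V_m$-valued $r$-forms on $\Gamma\backslash\HH$. Those which are holomorphic at all real places form the subspace $S_m^+(\Gamma)$. On it, $\langle\xi,\xi'\rangle=(*\xi,\overline{\xi'})$ is a non-zero constant multiple of the Petersson product.
\item $L=\OO\oplus\DD^{-1}$ and $\Delta=\sm\OO&\DD^{-1}\\ \DD&\OO\esm=\{M:LM\subset L\}$. The full modular group is $\Gamma_L=\Delta\cap SL_2(\F)$.
\end{itemize}

\subsection{Statement of Main Theorem}
A cusp form has a Fourier expansion $\xi=\sum_{\nu\ne0}a_\xi(\nu)W_\nu$, with the forms $W_\nu$ of Section \ref{cusp}. For totally real $\F$ and $\nu\succ0$ one has $W_\nu=\ee(\nu\tau)(w_1\tau+w_2)^md\tau$. Call $q$ \emph{critical} if $0\le q\le m$ and $m-2q$ is admissible. The {\bf period polynomial} of $\xi$ is
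\begin{equation}\label{period}
R_\xi(X)=\sums_\nu\sgn(\nu)a_\xi(\nu)P_\nu(X),\qquad
P_\nu(X)=\sum_{q\ \mathrm{critical}}\frac{m!}{q!}\,\frac{(-X)^q}{(-2\pi i\nu)^{m-q+\one}} .
\end{equation}
Its coefficients are critical values of partial $L$-functions of $\xi$, twisted by the characters $\nu\mapsto\nu^{q-m}$. They are also periods of $\xi$, by \eqref{cycle} below.

The Hecke operators on $S_m(\Gamma_L)$ are $\TT(\nu)\xi=\sum\xi|M$ for $\nu\ne0$, where $M$ runs over the elements of $\Gamma_L\backslash\Delta$ of determinant $\nu$. A \emph{normalized eigenform} is an $f\ne0$ with $\TT(\nu)f=a_f(\nu)f$ for all $\nu$. For each of the $2^{r_1}$ characters $\varepsilon$ of $\F_\infty^*/\F_\infty^+$ put
$$f_\varepsilon=\sum_\nu\varepsilon(\nu)a_f(\nu)W_\nu,\qquad\text{and put}\qquad f^+=\sum_{\nu\succ0}a_f(\nu)W_\nu=2^{-r_1}\sum_\varepsilon f_\varepsilon .$$
For any class number there is a set $\mathcal B_m$ of normalized eigenforms such that the $f^+$ form an orthogonal basis of $S_m^+(\Gamma_L)$ (Proposition \ref{hecke}). Define
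$$R_f(X,Y)=\frac{2^{r_2-1}}{\langle f^+,f^+\rangle}\sum_\varepsilon R_{f_\varepsilon}(X)\,R_{f_{\varepsilon\cdot\sgn}}(Y)$$
and
\begin{equation}\label{C}
C(X,Y;\tau;T)=\sum_{m\in\mathbb Z^n_{\ge0}}\Bigl(\Eis_m(X,Y)+\frac1{m!}\sum_{f\in\mathcal B_m}R_f(X,Y)\,{*f^+}\Bigr)T^m .
\end{equation}
Here $\Eis_m$ is the explicit Eisenstein series \eqref{eis}. It is zero unless $\F$ is totally real, or imaginary quadratic, or totally imaginary of degree four with $m=0$.

\begin{example}
\begin{enumerate}
\item Let $\F=\mathbb Q$ and $m=k-2$. The two polynomials $R_{f_\varepsilon}$ are $r_f^{ev}$ and $r_f^{od}$, and $\langle f^+,f^+\rangle=2(2i)^{k-3}\|f\|^2$. So $R_f(X,Y)=\frac14r_f(X,Y)$.
\item Let $\F$ be imaginary quadratic and $m=(k,k)$. Every $q$ with $0\le q\le m$ is critical, $f=f^+$ is a Bianchi eigenform, and $R_f(X,Y)=R_f(X)R_f(Y)/\langle f,f\rangle$.
\end{enumerate}
\end{example}

We now define the Kronecker series. For $\lambda\in\F_\infty^2$ let
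$$\kappa_s(\lambda)=\prod_{v\ \mathrm{real}}\frac{\|\lambda\|_{\tau_v}^{-s}}{\lambda_{1,v}\tau_v+\lambda_{2,v}}\prod_{v\ \mathrm{complex}}\|\lambda\|_{\tau_v}^{-2-2s},$$
and take the formal Taylor expansion
\begin{equation}\label{kab}
(2\pi i)^{-n}\,\kappa_s\Bigl(\lambda+\frac{xw}{2\pi i}\Bigr)\,e^{\tr(y\langle\lambda,w\rangle)}=\sum_{a,b\ge0}k_{a,b}(\lambda)\,x^ay^b .
\end{equation}
Thus $k_{a,b}$ is a constant times $\langle\lambda,w\rangle^b\partial_w^a\kappa_s$, where $\partial_{w,\sigma}=w_{1,\sigma}\partial/\partial\lambda_{1,\sigma}+w_{2,\sigma}\partial/\partial\lambda_{2,\sigma}$. Let $\phi$ be a \emph{test function} on $\F^2$, that is, a function supported on a lattice and periodic under a sublattice. The {\bf Kronecker series} of $\phi$ is
\begin{equation}\label{kron}
F^\phi_\tau(x,y)=\sum_{a-b\ \mathrm{admissible}}E^\phi_{a,b}\,x^ay^b,\qquad
E^\phi_{a,b}=\sums_\lambda\phi(\lambda)k_{a,b}(\lambda)\Big|_{s=0}.
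\end{equation}
A lattice is identified with its characteristic function.

For functions $A,B$ on $\HH$ we define an $n$-form $A\star B$ as follows. Take $A(\tau)B(\tau')$, multiply by $d\tau_v$ at each real place, apply $2\pi*_v(d_v'-d_v)$ at each complex place, and put $\tau'=\tau$. Here $d_v$ and $d_v'$ are the differentials in $\tau_v$ and $\tau_v'$. For a single place this gives $AB\,d\tau$ or $2\pi*(A\,dB-B\,dA)$.

\begin{thm}[\bf Main Theorem]\label{main}
Let $\F$ be any number field.
\begin{enumerate}
\item The coefficient of $T^m$ in $F^{\DD L}_\tau(T,-XYT)\star F^L_\tau(XT,YT)$ is a polynomial in $X,Y$ whose coefficients are closed $\Gamma_L$-invariant $V_m$-valued $n$-forms, and
$$C(X,Y;\tau;T)\ \equiv\ F^{\DD L}_\tau(T,-XYT)\star F^L_\tau(XT,YT).$$
That is, the coefficients of $T^m$ agree in $H^n(\Gamma_L,V_m)[X,Y]$ for every $m$.
\item If $\F$ has a complex place, the two sides are not equal as differential forms.
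\end{enumerate}
\end{thm}

Part (1) is a case of an identity at arbitrary level. Let $\phi,\phi'$ be test functions fixed by a congruence subgroup $\Gamma$, and write
\begin{equation}\label{Omega}
F^{\phi'}_\tau(T,-XYT)\star F^\phi_\tau(XT,YT)=\sum_m\Omega_m(X,Y)\,T^m .
\end{equation}
For $\xi\in S_m(\Gamma)$ and $\nu\in\F^*$ put
$$\TT(\nu)\xi=\sum_M\phi(\lambda)\phi'(\lambda')\,\xi|M^\iota .$$
Here $M=\sm\lambda\\ \lambda'\esm$ runs over the matrices of determinant $\nu$, modulo $\Gamma$ on the right. The sum is finite. For $\phi=L$, $\phi'=\DD L$ and $\Gamma=\Gamma_L$ it is the operator defined above.

\begin{thm}\label{level}
\begin{enumerate}
\item If $\xi$ runs over an orthogonal basis of $S_m^+(\Gamma)$, then
$$\Omega_m\equiv\Eis_m+\frac1{m!}\sum_\xi\frac{Q_\xi(X,Y)}{\langle\xi,\xi\rangle}\,{*\xi},\qquad
Q_\xi(X,Y)=2^{r-1}\sums_\nu R_{\TT(\nu)\bar\xi}(X)\,P_\nu(-Y).$$
\item Let $\mathfrak n$ be a non-zero integral ideal, let $\phi=L$, and let $\phi'$ be the characteristic function of $(0,1)+\mathfrak n\DD L$. Let $\Gamma=\Gamma_1(\mathfrak n)$ be the stabilizer of $\phi'$ in $\Gamma_L$, so that the $\TT(\nu)$ are the usual Hecke operators of level $\mathfrak n$. If $f$ is a normalized eigenform of them and $\xi=\sum_{\nu\succ0}\overline{a_f(\nu)}W_\nu$, then
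$$Q_\xi(X,Y)=(-1)^m2^{r_2-1}\sum_\varepsilon R_{f_\varepsilon}(X)R_{f_{\varepsilon\cdot\sgn}}(Y).$$
\end{enumerate}
\end{thm}

To compare with \cite{C}, let $\F\neq\mathbb Q$ be totally real of strict class number one, and write $\DD=(\delta)$ with $\delta\succ0$. Put
$$G_k=2^{-n}\zeta_\F(1-k)+\sum_{\OO\ni\nu\succ0}\sigma_{k-1}(\nu\OO)\ee(\nu\tau),\qquad \mathbb D=\frac1{2\pi i}\frac{\partial}{\partial\tau},$$
$$\mathcal F_\tau(x,y)=(-2)^n\sum_{k\ge2\ \mathrm{even}}\ \sum_{\ell\in\mathbb Z^n_{\ge0}}\frac{(xy)^\ell\,\mathbb D^\ell G_k(\tau)}{\ell!\,(\ell+(k-1)\one)!}\bigl(\N(x)^{k-1}+\N(y)^{k-1}\bigr).$$
For $f\in\mathcal B_m$ write $f(\tau)=\sum_{\nu\succ0}a_f(\nu)\ee(\nu\tau)$.

\begin{cor}\label{hilbert}
For such $\F$ there is an identity of holomorphic functions
$$\mathcal F_\tau(T/\delta,-\delta XYT)\,\mathcal F_\tau(XT,YT)=\sum_{k\ge2\ \mathrm{even}}c_k(X,Y)G_k(\tau)\N(T)^{k-2}+4^n\sum_m\sum_{f\in\mathcal B_m}R_f(X,Y)f(\tau)\frac{T^m}{m!},$$
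where $c_k=8^n\rho_{(k-2)\one}(1)/\zeta_\F(1-k)$, with $\rho_m$ as in \eqref{rho}. All Fourier coefficients lie in the normal closure of $\F$. Those belonging to monomials in $\N(X),\N(Y),\N(T)$ are rational.
\end{cor}

\begin{rmk}\label{compare}
Up to normalization, $\mathcal F_\tau$ is the series of \cite{C} without its polar part $\pm(\N(x)^{-1}+\N(y)^{-1})$. For $n>1$ the statement in \cite{C} has to be amended in two ways. First, the product contains non-parallel powers of $T$. Second, the polar part must be dropped. If it is kept, the coefficient of $\N(XY^2T^2)$ is $(-4)^nG_2^2\pm2\mathbb D^{\one}G_2$. This is not modular, because for $n>1$ the series $G_2$ is modular and its derivative is not.
\end{rmk}

\section{\bf Hecke eigenforms, Kronecker series and Eisenstein classes}

\subsection{Cusp forms and their periods}\label{cusp}
At a complex place, with $m_\sigma=m_{\bar\sigma}=m_v$, put $\zeta=z+ith$ and $\zeta'=\bar z+ih/t$, and let
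$$\vartheta_t=(w_1\zeta+w_2)^{m_v}(\bar w_1\zeta'+\bar w_2)^{m_v}(t^{-1}dz+2i\,dh+t\,d\bar z)=\sum_{|j|\le m_v+1}\vartheta^{(j)}t^j .$$
The $\vartheta^{(j)}$ span the $SU(2)$-type of dimension $2m_v+3$ in the $V_m$-valued covectors. We use the following standard facts (see \cite[\S3]{Ha}, \cite{BW}, \cite{Hi}).

\begin{thm}\label{harder}
Let $\Gamma$ be a congruence subgroup.
\begin{enumerate}
\item $S_m(\Gamma)=0$ unless $m_\sigma=m_{\bar\sigma}$ for all $\sigma$. A form $\xi\in S_m(\Gamma)$ decreases rapidly at the cusps and has degree one at each place. Both $\xi$ and all $*_v\xi$ are closed. At a real place $\xi$ lies in the span of $(w_1\tau+w_2)^{m_v}d\tau$ and its conjugate. At a complex place it lies in the span of the $\vartheta^{(j)}$.
\item A closed $V_m$-valued $r$-form with compact support on $\Gamma\backslash\HH$ is cohomologous to $\xi+\upsilon$, where $\xi\in S_m(\Gamma)$ and $\upsilon$ is a linear combination of products of the volume forms of the $\HH_v$. If $m\neq0$, then $\upsilon=0$.
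\end{enumerate}
\end{thm}

Put $W=\prod_vW_v$ and $W_\nu=|\N\nu|^{-1}\,W|\diag(1,\nu^{-1})$, where
$$W_v=e^{2\pi i\tau}(w_1\tau+w_2)^{m_v}d\tau\quad(v\text{ real}),\qquad
W_v=ih\int_0^\infty e^{2\pi i(\zeta+\zeta')}\vartheta_t\,\frac{dt}t\quad(v\text{ complex}).$$
Then $\xi=\sum a_\xi(\nu)W_\nu$ is the usual Fourier--Bessel expansion. Indeed, a form $he^{2\pi i(z+\bar z)}\sum_jk_j(h)\vartheta^{(j)}$ and its star are closed exactly when, for $|j|\le m_v$,
$$k_{j+1}-k_{j-1}=\frac{jk_j}{2\pi h},\qquad k_{j+1}+k_{j-1}=-\frac{k_j'}{2\pi},\qquad hk_{j\pm1}'+(1\pm j)k_{j\pm1}=-4\pi hk_j .$$
Up to a scalar, the only solution of moderate growth is $k_j=2K_j(4\pi h)=\int_0^\infty e^{-2\pi h(t+1/t)}t^j\,dt/t$. From the definition, using $t\mapsto1/t$,
\begin{equation}\label{conj}
\overline{W_\nu}=(-1)^nW_{-\nu}=(-1)^n\,W_\nu|\diag(1,-1).
\end{equation}

Let $\CC=\{z=0\}\subset\HH$, and let $\xi_p$ be the coefficient of $X^p$ in the value of $\xi$ at $w=(1,-X)$. At a complex place we may use $\zeta,\zeta'\in i\mathbb R_+$ as variables in place of $t,h$. This gives
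$$\int_\CC W=\prod_\sigma\int_0^{i\infty}e^{2\pi i\zeta}(w_{1,\sigma}\zeta+w_{2,\sigma})^{m_\sigma}d\zeta .$$
So for critical $p$, the integral $\int_\CC(W_\nu)_p$ is the coefficient of $X^p$ in $\sgn(\nu)P_\nu(X)$. The matrix $\ma(u)$ multiplies the frequency $\nu$ by $u^2$. Insert $\N(h)^s$, integrate term by term for large $\operatorname{Re}s$, and continue to $s=0$. This shows that \eqref{period} is well defined and that
\begin{equation}\label{cycle}
\sum_{p\ \mathrm{critical}}X^p\int_{\ma(U)\backslash\CC}\xi_p=[\OO^*:U^2]\,R_\xi(X)=2^{r-1}[\OO^*:U]\,R_\xi(X).
\end{equation}

\begin{prop}\label{hecke}
The space $S_m^+(\Gamma_L)$ has an orthogonal basis consisting of forms $f^+$, where $f$ is a normalized eigenform and $a_f(\nu)\in\mathbb R$ for $\nu\succ0$.
\end{prop}

\begin{proof}
By Steinitz's theorem, $M\mapsto LM$ identifies the cosets in $\TT(\nu)$ with the sublattices of $L$ of index ideal $\nu\OO$. A finite $\OO$-module is isomorphic to its dual. So it has as many submodules of a given order ideal as of that index ideal. Hence the $\TT(\nu)$ commute.

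We claim that $a_{\TT(\nu)\xi}(1)=a_\xi(\nu)$. Group the cosets according to the projection $\mathfrak a\subset\OO$ of $LM$ to the first coordinate. Each group is stable under right multiplication by $\mn(\mathfrak a^{-1}\DD^{-1})$, so it contributes only frequencies in $\mathfrak a$. Thus only $\mathfrak a=\OO$ contributes to the frequency $1$. These cosets are represented by $\diag(1,\nu)\mn(b)$ with $b\in\DD^{-1}/\nu\DD^{-1}$, and each contributes $|\N\nu|^{-1}a_\xi(\nu)$. This proves the claim.

For $\nu\succ0$ the operator $\TT(\nu)$ is self-adjoint on $S_m^+(\Gamma_L)$, since $\Delta^\iota=\Delta$. By the claim, the common eigenspaces are lines. Each is spanned by a form $\xi$ whose coefficients are its eigenvalues, which are real. The corresponding eigenspace in $S_m(\Gamma_L)$ is stable under all the $\TT(\nu)$, so it contains a common eigenvector $f$ of all of them. By the claim $a_f(1)\ne0$. After scaling, $f$ is normalized and $f^+=\xi$.
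\end{proof}

\subsection{The Kronecker series}
We let $SL_2(\F_\infty)$ act on functions of $(\tau,w)$ by the slash operator with weight one at each real place. Then
\begin{equation}\label{equiv}
k_{a,b}(\lambda)|g=k_{a,b}(\lambda g),\qquad k_{a,b}(t\lambda)=t^{b-a-\one}|\N t|^{-s}k_{a,b}(\lambda),
\end{equation}
and $(A|g)\star(B|g)=(A\star B)|g$. Put $\phi^g(\lambda)=\phi(\lambda g^{-1})$, so that $F^\phi|g=F^{\phi^g}$ for $g\in SL_2(\F)$.

\begin{prop}\label{cont}
The series in \eqref{kron} continues meromorphically in $s$ and is regular at $s=0$. Away from its poles it has uniform moderate growth, locally uniformly in $s$. The forms $\Omega_m$ in \eqref{Omega} are closed and $\Gamma$-invariant.
\end{prop}

\begin{proof}
Let $\Psi(\lambda)=\prod_ve^{-\pi\|\lambda\|^2_{\tau_v}}\prod_{v\ \mathrm{real}}(\lambda_{1,v}\bar\tau_v+\lambda_{2,v})/h_v$. Then
$$\int_{\F_\infty^+}\Psi(t\lambda)\N(t)^{1+s}d^\times t=\gamma(s)\kappa_s(\lambda),$$
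where $\gamma(s)$ is a gamma factor that is finite and non-zero at $s=0$. Put $\Psi_{a,b}=\langle\lambda,w\rangle^b\partial_w^a\Psi$. This equals $\partial_w^a(\langle\lambda,w\rangle^b\Psi)$, since $\langle w,w\rangle=0$. Up to a constant, $\gamma(s)$ times our series is
$$\int_{\F_\infty^+/U}\ \sum_{\lambda\ne0}\phi(\lambda)\Psi_{a,b}(t\lambda)\,t^{a-b}\N(t)^{1+s}d^\times t .$$
Hecke's argument by Poisson summation gives the continuation and the growth. With $\mu=\tr(a-b)/n$, it leaves two possible poles. One is at $s=-1-\mu$ and requires $\Psi_{a,b}(0)\neq0$, hence $b=0$ and $\mu\ge0$. The other is at $s=1-\mu$ and requires $\int\Psi_{a,b}\ne0$, hence $a=0$ and $\mu\le0$. Neither is at $s=0$.

At a real place, $\partial\kappa_s/\partial\bar\tau_v=-s\kappa_s'/(4ih_v)$, where $\kappa'_s$ is $\kappa_s$ with $\lambda_1\bar\tau_v+\lambda_2$ in place of the denominator $\lambda_1\tau_v+\lambda_2$. The argument above applies to $\kappa_s'$ as well. So $E^\phi_{a,b}$ is holomorphic in $\tau_v$. At a complex place, $\kappa_s$ is a multiple of a translate of $h_v^{1+s}$. So every $E_{a,b}^\phi$ is an eigenfunction of the Laplacian of $\HH_v$, with the same eigenvalue. Green's form of two such functions is closed. Hence $d_v\Omega_m=0$ for all $v$. The invariance follows from \eqref{equiv}.
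\end{proof}

The constant term $E^0$ of $E=E^\phi_{a,b}$ is the mean of $E|\mn(u)$ over $u\in\F_\infty$. By uniform moderate growth, $E-E^0$ and its derivatives decrease rapidly as $\N(h)\to\infty$. Let $\phi^\flat(\nu)$ be the mean density of $\phi(\nu,\cdot)$ with respect to Lebesgue measure on $\F_\infty$. Define
$$Z_\phi(x,y)=\frac1{(2\pi i)^n}\lim_{s\to0}\sums_\nu\frac1{|\N\nu|^{s}}\Bigl(\frac{\phi(0,\nu)}{\N(\nu+x/2\pi i)}+(-\pi i)^{r_1}\Bigl(\frac\pi s\Bigr)^{r_2}\phi^\flat(\nu)\sgn(\nu)e^{\tr(\nu y)}\Bigr),$$
$$l_\phi=\frac1{(2\pi i)^n}\Res_{s=0}\sums_\nu\frac{\phi(0,\nu)}{\N(\nu)|\N\nu|^s}.$$
The first formula is read coefficient by coefficient, and only admissible powers of $x$ and $y$ are kept. If $r_1>0$, then $l_\phi=0$, because all sign classes of $\nu$ give the same residue up to the factor $\sgn(\nu)$.

We say that a form has \emph{exponents} in a set of vectors $c$ if its translates by $\ma(\F_\infty^+)$ span a finite-dimensional space whose generalized eigencharacters are among the $t^c$.

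\begin{prop}\label{const}
The constant term of $E^\phi_{a,b}$ has exponents in $\{\one+a-b,\ \one-a+b\}$. At $w=(0,1)$ the constant term of $F^\phi_\tau(x,y)$ is
$$\bigl(Z_\phi(x,y)+l_\phi\log\N(h)\bigr)\prod_{v\ \mathrm{complex}}h_v .$$
\end{prop}

\begin{proof}
Let $\operatorname{Re}s$ be large. The constant term is
$$\sums_\nu\phi(0,\nu)k_{a,b}(0,\nu)+\sums_\nu\phi^\flat(\nu)\int_{\F_\infty}k_{a,b}(\nu,u)\,du .$$
By \eqref{equiv}, the two parts are eigenvectors of $\ma(t)$ with eigenvalues $t^{\one\pm(a-b)}\N(t)^{\pm s}$. Taking Laurent coefficients at $s=0$ gives the first assertion.

At $w=(0,1)$ we have $\langle\lambda,w\rangle=\lambda_1$ and $\partial_w=\partial/\partial\lambda_2$. So the first part vanishes unless $b=0$, and the second vanishes unless $a=0$. The local factors of $\int\kappa_s(\nu,u)du$ at a real and at a complex place are
$$-i\,\frac{\nu}{|\nu|^{1+s}}\,h^{-s/2}\int_{\mathbb R}(1+u^2)^{-1-s/2}du\qquad\text{and}\qquad\frac\pi s\,|\nu|^{-2s}h^{1-s}.$$
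Apart from the factor $\prod_{v\ \mathrm{complex}}h_v$, the two parts therefore depend on $h$ through $\N(h)^{s/2}$ and $\N(h)^{-s/2}$. Their sum is regular at $s=0$. The first part is regular there too, except for a simple pole with residue $l_\phi$ when $a=b=0$. Letting $s\to0$ gives the formula.
\end{proof}

\subsection{The Eisenstein part}
Put
$$\beta_m=\prod_{v\ \mathrm{real}}(w_1\tau+w_2)^{m_v}d\tau\prod_{v\ \mathrm{complex}}(w_1z+w_2)^{m_\sigma}(\bar w_1\bar z+\bar w_2)^{m_{\bar\sigma}}\,\frac i2\,dz\wedge d\bar z .$$
This form is closed and $\mn(\F_\infty)$-invariant, and $\beta_m|\ma(t)=t^{m+\two}\beta_m$. For any closed $\mn(\F_\infty)$-invariant $n$-form $\alpha$, restrict its value at $w=(0,1)$ to $\{h=\text{const}\}$ and divide by the Lebesgue volume form. We call the resulting number $\Res\alpha$. Thus $\Res\beta_m=1$.

For $g\in SL_2(\F)$ define polynomials $\rho_m(g)$ in $X,Y$ by
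\begin{multline}\label{rho}
\sum_m\rho_m(g)T^m=(4\pi)^{r_2}\Bigl(\frac{\partial}{\partial u}-\frac{\partial}{\partial u'}\Bigr)^{r_2}\\
\bigl(Z_{\phi'^g}(T,-XYT)+l_{\phi'^g}u'\bigr)\bigl(Z_{\phi^g}(XT,YT)+l_{\phi^g}u\bigr)\Big|_{u=u'=0}.
\end{multline}
Let $\Omega^0_{m,g}$ be obtained from $\Omega_m|g$ by replacing both Kronecker series by their constant terms. It is closed, for the same reason as $\Omega_m$. At a complex place, $*dh=h^{-1}\frac i2dz\wedge d\bar z$ and $h\,\partial_h\log\N(h)=2$. So Proposition \ref{const} gives
\begin{equation}\label{res}
\Res\Omega^0_{m,g}=\rho_m(g).
\end{equation}
It follows that $\rho_m(\gamma g\,\mn(b)\ma(t))=t^{m+\two}\rho_m(g)$ for $\gamma\in\Gamma$, $b\in\F$ and $t\in\F^*$. In particular $\rho_m=0$ unless $m$ is admissible. With $B$ the upper triangular subgroup, we define
\begin{equation}\label{eis}
\Eis_m(X,Y)=\sum_{g\in SL_2(\F)/B(\F)}\rho_m(g)\,\beta_m|g^{-1}.
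\end{equation}
In \eqref{C} we take $\phi=L$ and $\phi'=\DD L$.

For admissible $m\neq0$ the series converges absolutely, since the pointwise norm of $\beta_m$ is a multiple of $\N(h)^{1+\tr m/2n}$. It is then a closed form.

For $m=0$ we use Hecke summation, as in \cite{Ha}. That is, we multiply each term by the $s$-th power of the height function of the cusp $g\infty$, and continue to $s=0$. At the edge of convergence an Eisenstein series has at most a simple pole, and its residue is $SL_2(\F_\infty)$-invariant. No non-zero invariant form has the multidegree of $\beta_0$, so $\Eis_0$ is regular. Its differential is the residue of the series formed from $d\log\N(h)\wedge\beta_0$. For $r>1$ this vanishes, again because of the multidegree. For $r=1$ it is a multiple of the volume form. By Stokes' theorem, the multiple is proportional to the sum of the $\rho_0(g)$ over the cusps, weighted by their widths. This sum is zero by \eqref{res} and Stokes' theorem for $\Omega_0$. So $\Eis_0$ is closed.

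In all cases $\Eis_m$ pairs to zero with cusp forms, by unfolding. By the Bruhat decomposition, the constant term of $\Eis_m|g$ is $\rho_m(g)\beta_m$ plus a form of exponent $-m$.

\begin{rmk}
Formula \eqref{rho} gives $\rho_m=0$ if $r_1r_2>0$, or if $r_2\ge3$, or if $r_2=2$ and $m\ne0$. For these fields and weights the product of the Kronecker series represents a purely cuspidal class.
\end{rmk}

\begin{prop}\label{boundary}
The form $\Omega_m-\Eis_m$ is exact in a neighborhood of every cusp of $\Gamma\backslash\HH$.
\end{prop}

\begin{proof}
Move the cusp to $\infty$ by $g\in SL_2(\F)$. The flow $h\mapsto e^uh$ commutes with the stabilizer of the cusp. Integration along this flow shows that a closed, rapidly decreasing form has a rapidly decreasing primitive. So it is enough to treat $\alpha=\Omega^0_{m,g}-(\Eis_m|g)^0$, where the superscript denotes the constant term. By \eqref{res}, $\Res\alpha=0$, since $\Res$ only sees the exponent $m+\two$.

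By Proposition \ref{const}, the exponents of $\Omega^0_{m,g}$ have the form $\two\pm(a-b)\pm(a'-b')$ with $a+b+a'+b'=m$. So every exponent $c$ of $\alpha$ satisfies $c\ge\two-m$ or $c=-m$.

The complex of $\mn(\F_\infty)$-invariant $V_m$-valued forms is the tensor product of the de Rham complex in $h\in\mathbb R_+^r$ with one two-term complex for each $\sigma$, namely
$$P(w_1,w_1z+w_2)\longmapsto w_1(\partial_2P)(w_1,w_1z+w_2)\,dz .$$
The cohomology of this two-term complex is spanned by $w_1^{m_\sigma}$, of exponent $-m_\sigma$, and $(w_1z+w_2)^{m_\sigma}dz$, of exponent $m_\sigma+2$. Hence the cohomology of the $\ma(U)$-invariant subcomplex is a direct sum over sets $J$ of embeddings. The summand for $J$ is either zero or $H^{*-|J|}$ of the real $(r-1)$-torus. Its exponent is $m_\sigma+2$ at $\sigma\in J$ and $-m_\sigma$ at $\sigma\notin J$.

So the class of $\alpha$ can only involve $J=\emptyset$ and the full set. The first does not occur in degree $n$, since $n>r-1$. The second contributes at most the line spanned by $\beta_m$, which is detected by $\Res$. Therefore $\alpha$ has a primitive invariant under $\mn(\F_\infty)\ma(U)$. A finite average makes it invariant under the stabilizer of the cusp.
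\end{proof}

\begin{prop}\label{unique}
Let $\alpha$ be a closed $\Gamma$-invariant $V_m$-valued form of moderate growth, of type $(1,0)$ at each real place and of degree two at each complex place. Suppose that $\alpha$ is exact near every cusp and that $(\alpha,\bar\xi)=0$ for all $\xi\in S_m^+(\Gamma)$. Then $\alpha\equiv0$.
\end{prop}

\begin{proof}
By its type, $\alpha$ pairs to zero with all of $S_m(\Gamma)$. By Poincar\'e duality it suffices to show that $(\alpha,\eta)=0$ for every closed $r$-form $\eta$ of compact support. Write $\eta\equiv\xi+\upsilon$ as in Theorem \ref{harder}.

Near a cusp, $\xi$ has a rapidly decreasing primitive. A product of volume forms also has a primitive there, obtained by replacing one factor by a multiple of $d\tau/h$ or of $dz\wedge d\bar z/h^2$. Cutting off these primitives, we get compactly supported forms $\xi_c\equiv\xi$ and $\upsilon_c\equiv\upsilon$. Stokes' theorem gives $(\alpha,\xi_c)=(\alpha,\xi)=0$. By type, $\alpha\wedge\upsilon_c=0$ identically. Finally, $\eta-\xi_c-\upsilon_c$ is exact and compactly supported, while $\alpha$ is cohomologous to a form of compact support. So these two pair to zero as well.
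\end{proof}

\section{\bf Proofs}

\subsection{A local formula}
For $M=\sm\lambda\\ \lambda'\esm$ put $\omega_s(M)=\kappa_s(\lambda')\star\kappa_s(\lambda)$. The term of \eqref{Omega} indexed by $M$ is the formal series
\begin{align*}
\Theta(M)&=(2\pi i)^{-2n}\,\omega_s\Bigl(M+\frac T{2\pi i}\begin{pmatrix}Xw\\ w\end{pmatrix}\Bigr)\,e^{\tr(YT\langle\lambda-X\lambda',w\rangle)}\\
&=\sum\Theta_{m,p,q}(M)\,T^mX^pY^q .
\end{align*}
The product $k_{a',b'}(\lambda')\star k_{a,b}(\lambda)$ contributes to the coefficient with
$$m=a+b+a'+b',\qquad p=a+b',\qquad q=b+b'.$$
Thus $a-b=p-q$ and $a'-b'=m-p-q$. Both are admissible exactly when $p$ and $q$ are critical. By \eqref{equiv},
\begin{equation}\label{homog}
\Theta_{m,p,q}(1)|\ma(t)=t^{m-2p}\,\Theta_{m,p,q}(1)\qquad(t\in\F_\infty^+).
\end{equation}

These forms are products over the places. In the next lemma we fix one place $v$ and use the same notation for the factors at $v$. Put $|\tau|=(|z|^2+h^2)^{1/2}$ and $\Sh=\{1\le|\tau|\le e\}$.

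\begin{lem}\label{local}
There is a function $c_v(s)$, holomorphic for $\operatorname{Re}s>-1$, with $c_v(0)=(-2\pi i)^{q-m-\one}/q!$ and with the following property. Let $\eta$ be a closed $V_m$-valued $1$-form on $\HH_v$ which is $O(h^{-A})$ on $\Sh$ for some $A$, and which satisfies $\eta|\ma(t)=t^{2p-m}\eta$ for $t>0$. If $v$ is real, assume that $\eta=G(\bar\tau)(w_1\bar\tau+w_2)^md\bar\tau$ with $G$ holomorphic. Then for large $\operatorname{Re}s$,
$$\int_\Sh[\Theta_{m,p,q}(1)\wedge\eta]=c_v(s)\int_{\Sh\cap\CC}\eta_p .$$
If $v$ is real and $\tau,\bar\tau$ are interchanged in both forms, the same holds with $-c_v(s)$.
\end{lem}

\begin{proof}
Write $\Theta=\Theta_{m,p,q}(1)$ and $\Lambda=T\langle(1,-X),w\rangle$. At $M=1$, the argument of $\omega_s$ in $\Theta(M)$ has determinant $1+\Lambda/2\pi i$, and the exponential factor is $e^{\tr(Y\Lambda)}$.

\emph{Complex place.} We have
$$\omega_s(1)=-4\pi(1+s)(h/|\tau|)^{2+2s}*d\log|\tau| .$$
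On $1$-forms the hyperbolic star is $h^{-1}$ times the Euclidean one. So the outward flux through the hemisphere $\mathcal K=\{|\tau|=1\}$ is
$$-4\pi(1+s)\cdot2\pi\int_0^1h^{1+2s}dh=(2\pi i)^2 .$$
The form $\omega_s(1)$ is closed, and it is $O(h^{1+2\operatorname{Re}s})$ near the boundary, away from $0$ and $\infty$. Moreover $\omega_s(M)=|\det M|^{-2-2s}M^*\omega_s(1)$. For $M$ near $1$, the hemisphere $M\mathcal K$ still separates $0$ from $\infty$. Stokes' theorem therefore gives $\int_{\mathcal K}\omega_s(M)=(2\pi i)^2|\det M|^{-2-2s}$. The functions $h\|\lambda\|_\tau^2$ and $h\|\lambda'\|_\tau^2$ are smooth and positive on the closure of $\Sh$, so we may differentiate in $M$ under the integral sign. We obtain
$$\int_{\mathcal K}\Theta(1)=\prod_{\sigma\mid v}\frac{e^{Y_\sigma\Lambda_\sigma}}{2\pi i\,(1+\Lambda_\sigma/2\pi i)^{1+s}} .$$
The coefficient of $T^mY^q$ here is $c_v(s)\langle(1,-X),w\rangle^m$, where
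$$c_v(s)=\prod_{\sigma\mid v}\binom{-1-s}{m_\sigma-q_\sigma}\frac{(2\pi i)^{q_\sigma-m_\sigma-1}}{q_\sigma!}.$$
This has the stated value at $s=0$, and $[\int_{\mathcal K}\Theta,P]=c_v(s)P_p$ for all $P\in V_m$.

Write $\eta=dH$ with $H(0,1)=0$, and let $t=e^{1/2}$. The function $P=t^{m-2p}H|\ma(t)-H$ has zero differential, so it is a constant in $V_m$. Evaluating at $(0,1)$ gives $P_p=H_p(0,e)=\int_{\Sh\cap\CC}\eta_p$. The form $\Theta$ is closed. By Stokes' theorem and \eqref{homog},
$$\int_\Sh[\Theta\wedge dH]=\int_{\ma(t)\mathcal K}[\Theta,H]-\int_{\mathcal K}[\Theta,H]=\Bigl[\int_{\mathcal K}\Theta,P\Bigr]=c_v(s)P_p .$$
The boundary $h=0$ does not contribute, since $\operatorname{Re}s$ is large.

\emph{Real place.} By homogeneity, $\eta$ is a multiple of $\bar\tau^{p-m-1}(w_1\bar\tau+w_2)^md\bar\tau$. Normalize it so that $\eta_p=d\bar\tau/\bar\tau$. The form $\Theta$ is $(h/|\tau|)^sd\tau$ times a Laurent polynomial in $\tau,\bar\tau$, with coefficients polynomial in $s$. By \eqref{homog}, $[\Theta\wedge\eta]$ is invariant under dilations. So, with $\theta=\arg\tau$,
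$$[\Theta\wedge\eta]=(\sin\theta)^s\,\Pi_s(e^{2i\theta})\,\frac{d\tau\wedge d\bar\tau}{|\tau|^2}$$
for a Laurent polynomial $\Pi_s$. Hence $c_v(s)=-2i\int_0^\pi(\sin\theta)^s\Pi_s(e^{2i\theta})d\theta$. Interchanging $\tau$ and $\bar\tau$ changes the sign of $d\tau\wedge d\bar\tau$ and replaces $e^{2i\theta}$ by $e^{-2i\theta}$. The substitution $\theta\mapsto\pi-\theta$ then gives $-c_v(s)$.

At $s=0$, the value $c_v(0)$ is $-2\pi i$ times the constant term of $\Pi_0$. Now $\Theta$ is holomorphic, so this constant term is $[\Res_{\tau=0}\Theta,\Res_{\bar\tau=0}\eta]$. For $M$ near $1$,
$$\frac1{2\pi i}\oint_{|\tau|=1}\frac{d\tau}{(\lambda_1\tau+\lambda_2)(\lambda'_1\tau+\lambda'_2)}=\frac1{\det M}.$$
Therefore $\Res_{\tau=0}\Theta(1)=(2\pi i)^{-2}e^{Y\Lambda}/(1+\Lambda/2\pi i)$. Taking the coefficient of $T^mX^pY^q$ as before gives $c_v(0)=(-2\pi i)^{q-m-1}/q!$.
\end{proof}

\subsection{The pairing with cusp forms}

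\begin{prop}\label{pairing}
For $\xi\in S_m^+(\Gamma)$, the Dirichlet series defining $Q_\xi$ is regular at $s=0$, and $(\Omega_m,\bar\xi)=Q_\xi(X,Y)/m!$.
\end{prop}

\begin{proof}
Fix critical $p,q$, and write $\Theta(M)$ for $\Theta_{m,p,q}(M)$. For large $\operatorname{Re}s$ put
$$I(s)=\frac1{[\OO^*:U]^2}\Bigl(\sum_M\phi(\lambda)\phi'(\lambda')\Theta(M),\ \bar\xi\Bigr),$$
where each row of $M$ is non-zero and taken modulo $U$. By Proposition \ref{cont}, $I(s)$ is meromorphic, and $I(0)$ is the coefficient of $X^pY^q$ in $(\Omega_m,\bar\xi)$. For large $\operatorname{Re}s$ the sum of the norms of the terms has moderate growth. So the rearrangements below are justified by absolute convergence.

Suppose $\det M=0$. Then both rows lie on one line of $\F^2$, and $\Theta(M)$ is invariant under the unipotent subgroup of $SL_2(\F_\infty)$ that fixes this line. Unfolding the sum over the lines shows that these terms contribute zero, because $\bar\xi$ is cuspidal.

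Suppose $\det M=\nu\ne0$. A superscript $\nu$ will mean that $\tau_v$ and $\bar\tau_v$ are interchanged at the real places where $\nu$ is negative. From the definition of $\kappa_s$,
$$\omega_s(M'M)=\N(\nu)^{-1}|\N\nu|^{-s}M^*\omega_s^\nu(M').$$
Also $\langle(1,-X)M,w\rangle=\nu\langle(1,-X),wM^{-1}\rangle$ and $wM^{-1}=\nu^{-1}wM^\iota$. Hence
$$\Theta(M)=\nu^{q-m-\one}|\N\nu|^{-s}\,\Theta^\nu(1)|M .$$
Moreover $[(\alpha|M)\wedge\bar\xi]=M^*[\alpha\wedge(\bar\xi|M^\iota)]$, and $M$ multiplies the orientation by $\sgn(\nu)$. To give $M$ modulo $U\times U$ is to give $\nu$ modulo $U$, and then a matrix of determinant $\nu$ modulo $\ma(U)$ on the left. Unfolding therefore yields
\begin{equation}\label{unfold}
I(s)=\frac1{[\OO^*:U]^2}\sum_{\nu\in\F^*/U}\frac{\nu^{q-m-\one}}{|\N\nu|^s}\,\sgn(\nu)\int_{\ma(U)\backslash\HH}[\Theta^\nu(1)\wedge\TT(\nu)\bar\xi].
\end{equation}

Give $\F_\infty^+$ the Haar measure for which $\{t:1\le|t_v|^2\le e\text{ for all }v\}$ has volume one, and put
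$$\eta=\int_{\F_\infty^+/U}t^{m-2p}\,(\TT(\nu)\bar\xi)|\ma(t)\ d^\times t .$$
Now let $\Sh$ be the product of the local shells. The cusp form $\TT(\nu)\bar\xi$ is bounded and decreases rapidly at $0$ and $\infty$. So for $\tau\in\Sh$ its norm at $\ma(t)\tau$ is
$$O\bigl(\N(h)^{-A}\max(\N t,\N t^{-1})^{-2A}\bigr)\qquad\text{for every }A>0 .$$
Thus the integral converges, and $\eta=O(\N(h)^{-A})$ on $\Sh$, with $A$ independent of $\nu$. The form $\eta$ is closed in each variable and satisfies $\eta|\ma(t)=t^{2p-m}\eta$. At each real place its type is opposite to that of $\Theta^\nu(1)$.

Put $c(s)=\prod_vc_v(s)$. We use \eqref{homog} and then apply Lemma \ref{local} to one place after another:
\begin{align*}
\int_{\ma(U)\backslash\HH}[\Theta^\nu(1)\wedge\TT(\nu)\bar\xi]&=\int_\Sh[\Theta^\nu(1)\wedge\eta]=\sgn(\nu)c(s)\int_{\Sh\cap\CC}\eta_p\\
&=\sgn(\nu)c(s)\int_{\ma(U)\backslash\CC}(\TT(\nu)\bar\xi)_p .
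\end{align*}
By \eqref{cycle} and \eqref{unfold}, $I(s)$ is the coefficient of $X^p$ in
$$2^{r-1}c(s)\sums_\nu\nu^{q-m-\one}|\N\nu|^{-s}R_{\TT(\nu)\bar\xi}(X).$$
Since $c(0)=(-2\pi i)^{q-m-\one}/q!$ is not zero, the Dirichlet series is regular at $s=0$. Finally, $c(0)\nu^{q-m-\one}$ is the coefficient of $Y^q$ in $P_\nu(-Y)/m!$.
\end{proof}

\subsection{Proof of Theorem \ref{level}}
{\bf (1)} Consider a coefficient of
$$\Omega_m-\Eis_m-\frac1{m!}\sum_\xi\frac{Q_\xi}{\langle\xi,\xi\rangle}\,{*\xi}.$$
It is closed, has moderate growth, and has the type required in Proposition \ref{unique}. It is exact near the cusps, by Proposition \ref{boundary} and the rapid decay of $*\xi$. It pairs to zero with every $\bar\xi$, by Proposition \ref{pairing}. So it is exact.

{\bf (2)} The matrix $\diag(1,-1)^\iota$ fixes $\phi$ and $\phi'$ and normalizes $\Gamma$. With \eqref{conj} this gives $\TT(\nu)\bar\xi=(-1)^n\TT(-\nu)f^+$. Also $P_\nu(-Y)=(-1)^{m+\one}P_{-\nu}(Y)$. Hence
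$$Q_\xi(X,Y)=(-1)^m2^{r-1}\sums_\nu R_{\TT(\nu)f^+}(X)P_\nu(Y).$$
The operator $\TT(\nu)$ exchanges the holomorphic and antiholomorphic types exactly at the places where $\nu$ is negative. So $\TT(\nu)f_\varepsilon=\varepsilon(\nu)a_f(\nu)f_\varepsilon$. Now substitute $f^+=2^{-r_1}\sum_\varepsilon f_\varepsilon$, and note that $\sum^*_\nu\varepsilon(\nu)a_f(\nu)P_\nu(Y)=R_{f_{\varepsilon\cdot\sgn}}(Y)$ by \eqref{period}. \qed

\subsection{Proof of Theorem \ref{main} (Main Theorem)}
{\bf (1)} Apply Proposition \ref{cont} and Theorem \ref{level} with $\mathfrak n=\OO$, using the basis of Proposition \ref{hecke}. The coefficients of $f^+$ are real, so $\xi=f^+$. Since $-1\in\Gamma_L$, we have $(-1)^m=1$ whenever $S_m(\Gamma_L)\ne0$.

{\bf (2)} Let $a=\one$ and $a'=3\cdot\one$. The coefficient of $T^{a+a'}X^aY^0$ in the product is $E^{\DD L}_{a',0}\star E^L_{a,0}$. For $r_2>0$ this monomial does not occur in \eqref{rho}. So its coefficient in $C$ decreases rapidly at $\infty$.

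On the other hand, consider the product of the constant terms of the two Eisenstein series. Its component of exponent $a+a'+\two$ is a positive multiple of $k_{a',0}(0,1)\star k_{a,0}(0,1)$. The local factors of this form at the real places are clearly non-zero. At a complex place, for $w=(1,0)$ and $z=0$, the two functions are non-zero multiples of $h^7$ and $h^3$. Their quotient is not constant, so their Green's form is not zero. Hence $E^{\DD L}_{a',0}\star E^L_{a,0}$ does not decrease rapidly. \qed

\subsection{Proof of Corollary \ref{hilbert}}
Put $w=(0,1)$. Poisson summation in $\lambda_2\in\DD^{-1}$ shows that the non-constant Fourier terms of $F^L_\tau(x,y)$ are the admissible part of
$$(-1)^n\sqrt D\sums_{\lambda_1\in\OO}\ \sum_{\mu\in\OO,\ \lambda_1\mu\succ0}\sgn(\lambda_1)\,e^{\tr(\mu x+\lambda_1y)}\,\ee(\lambda_1\mu\tau).$$
There is a unit of norm $-1$, so only the monomials $x^ay^b$ with $a-b=\pm(k-1)\one$ and $k$ even survive. By the functional equation of $\zeta_\F$, both $\N(x)^{k-1}$ and $\N(y)^{k-1}$ have the coefficient $(-1)^n\sqrt D\,\zeta_\F(1-k)/(2^n\Gamma(k)^n)$ in $Z_L$. Hence $F^L_\tau=2^{-n}\sqrt D\,\mathcal F_\tau$ at $w=(0,1)$. By \eqref{equiv}, $F^{\DD L}_\tau(x,y)=D^{-1}F^L_\tau(x/\delta,\delta y)$.

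Let $4^nb_m(\tau)$ be the coefficient of $T^m$ on the left side of the corollary. It is a combination of Rankin--Cohen brackets of the $G_k$, so it is a modular form of weight $m+\two$ \cite{CKR}. The form $\Omega_m-b_m(\tau)(w_1\tau+w_2)^md\tau$ is $\Gamma_L$-invariant and vanishes at $w=(0,1)$. It therefore vanishes on the Zariski dense set $(0,1)\Gamma_L$, and so it is zero.

There is only one cusp, and the constant term of $b_m$ is $\rho_m(1)$. This determines the Eisenstein component of $b_m$. The cuspidal component is given by Proposition \ref{pairing} and Theorem \ref{level}(2). The Fourier coefficients of the left side visibly lie in the normal closure of $\F$. The Galois group acts on them by permuting the indices $\sigma$ of $X,Y,T$, which gives the last assertion. \qed

\section{\bf Conclusion}

The product formula \eqref{zagier} does not depend on holomorphy. Over any number field, each invertible matrix in the product of two Kronecker series contributes a form dual to the flat joining two cusps. One period polynomial comes from the integral over this flat, and the other comes from the sum over the determinants.

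We have not asserted that $R_f(X,Y)$ is algebraic when $\F$ has a complex place, and we see no reason to expect it. In that case the critical values are governed by periods of classes of degree $r$ \cite{Hi}, while $\langle f^+,f^+\rangle$ pairs a class of degree $r$ with one of degree $n>r$. Theorem \ref{main} expresses the quotient through explicit closed forms built from Eisenstein series. It would be interesting to evaluate the periods of these forms directly.

\end{document}
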